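\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\newcommand{\mypar}[1]{\vspace{0.05in}\noindent{\bf #1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dist}{\mathrm{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\title{Cooperative Convex Optimization at a Problem-Independent Linear Rate:
Augmented Lagrangian Gossip with Self-Scaling Penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A network of $N$ nodes must minimize a sum of private convex costs on $\R^m$
under private convex constraints, by one-way transmissions that may be lost.
Known guarantees for augmented Lagrangian (AL) and splitting methods on this
problem are sublinear, or linear at a rate that conditioning can make
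arbitrarily slow. We remove this limitation. In the proposed algorithm,
\textbf{AL--SG} (augmented Lagrangian self-scaling gossiping), a node solves
its AL subproblem at two random inputs and uses the difference to make a
rank-two change in the penalty of one link. We prove that \textbf{AL--SG}
reaches accuracy $\epsilon$ in $O(Nm\,h^2\log(2h)\log(1/\epsilon))$ rounds, up
to a term for the failure probability, where $h$ is the depth of a spanning
tree. The data enter only inside the logarithm. The costs need not be smooth or
strongly convex, and no growth condition is assumed. Primal variables, dual
variables and penalties are all updated on local events, with no common clock
and no network-wide aggregation, and a message holds at most three vectors. For
two nodes, we obtain a Peaceman--Rachford method that minimizes a sum of two
convex functions with $O(m\log(1/\epsilon))$ proximal steps.
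\end{abstract}

\textbf{Keywords:} Distributed convex optimization, augmented Lagrangian,
operator splitting, adaptive penalty, linear convergence, gossip

\section{Introduction}

Estimation, learning and resource allocation over a network often lead to the
problem
\begin{equation}\label{P}
\mbox{minimize}\ \ f(x):=\sum_{i=1}^N f_i(x)\qquad
\mbox{subject to}\ \ x\in\cX_i,\quad i=1,\dots,N,
\end{equation}
where only node $i$ knows the convex cost $f_i:\R^m\to\R$ and the closed convex
set $\cX_i$. Augmented Lagrangian (AL) methods suit this setting. A node
minimizes its own cost plus a quadratic over its own set, and passes the result
to its neighbors.

Jakoveti\'c, Xavier and Moura~\cite{JXM} designed such methods for directed
gossip with random link failures. They gave no rate for the overall method, and
they left two questions open: how to tune the penalty, and how to dispense with
the synchronous dual update. The first question is a basic one for AL methods,
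including the alternating direction method of multipliers (ADMM). With a fixed
penalty, ADMM can be arbitrarily slow even for two lines in the plane. Can a
rule that uses only local information make such a method fast on \emph{every}
convex problem?

This paper gives such a rule. Each link of a spanning tree carries a penalty
matrix. The endpoint farther from the root measures how its subproblem responds
to one random perturbation, and rescales the matrix accordingly. We call the
resulting algorithm \textbf{AL--SG} (augmented Lagrangian self-scaling
gossiping). Let $h$ be the depth of the tree, and let $R$ bound the size of a
primal-dual solution (see Lemma~\ref{lem:R}). We prove that, with probability
$1-\delta$, \textbf{AL--SG} solves~\eqref{P} to accuracy $\epsilon$ in
\begin{equation}\label{headline}
O\Big(h^2\log(2h)\,\big(Nm+\log(L/\delta)\big)\,L\Big)\ \mbox{ rounds},\qquad
L=\ln\frac{5NR^2}{\epsilon^2}.
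\end{equation}
The hidden constant is absolute. The term $\log(L/\delta)$ matters only when
$\delta$ is exponentially small, or $\epsilon$ doubly exponentially small, in
$Nm$. Thus a splitting method has a guarantee of the kind known for the
ellipsoid and interior point methods. It needs no barrier and stores no cuts.

\mypar{Comparison with existing work}
We group the literature by how the rate depends on the problem and by how the
metric is chosen.

\mypar{Splitting with a fixed penalty}
ADMM is an instance of Douglas--Rachford splitting, whose unaveraged form is
Peaceman--Rachford splitting~\cite{LM,EB}. For general convex problems the
rates of these methods are sublinear~\cite{DY}, as are the optimal
dimension-free rates for nonsmooth distributed optimization~\cite{Scaman,LLZ}.
Linear rates are known under smoothness and strong convexity~\cite{Shi,GB}, or
under an error bound~\cite{AHLL}. There the iteration count is polynomial in a
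condition number. Asynchronous ADMM was developed in~\cite{IBCH} and, for lossy
links, in~\cite{BCST}. These works remove the synchronous dual step
of~\cite{JXM}, but not the dependence on conditioning.

\mypar{Splitting with an adaptive penalty}
References~\cite{KM,HYW,XFG} vary a scalar or matrix penalty during the run.
Their convergence guarantees rest on restricting this variation. In our
analysis the variation is what produces the convergence. The closest idea to
our rule is vector approximate message passing~\cite{VAMP}, a
Peaceman--Rachford type iteration that sets a scalar penalty from the average
Jacobian of a denoiser and is analyzed for random matrix ensembles. Estimating
a Jacobian by a random probe is also known~\cite{RBU}. To our knowledge, no
earlier penalty rule has been shown to give a count polynomial in the dimension
and $\log(1/\epsilon)$ for general convex problems, even for two blocks on one
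machine.

\mypar{Cutting plane, rescaling and barrier methods}
Gaining a linear rate by low-rank changes of metric goes back to Shor's space
dilation and the ellipsoid method~\cite{Shor,NY}, and it underlies projection
and rescaling methods for conic feasibility~\cite{Chub,PS}. A coordinator can
solve~\eqref{P} by the center of gravity method with about $m\log(1/\epsilon)$
network-wide aggregations~\cite{NY,VWW}. Our count has this order for fixed $N$,
but it is worse as $N$ grows. Our improvement is over AL and splitting methods,
whose local form we keep. Cutting-plane consensus~\cite{BNA} is local, but its
guarantee is asymptotic. Distributed interior point methods~\cite{PHAN,Ghadiri}
require explicit barriers.

\mypar{Paper organization}
Section~II sets up the model, and Section~III describes \textbf{AL--SG}.
Section~IV states and proves the rate. Section~V treats problems with local
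variables, and inexact subproblems. Section~VI works out two examples, and
Section~VII concludes. Three supporting proofs are in the Appendix.

\section{Problem model}

We describe the network, the optimization problem and the communication model.
Throughout, $\|\cdot\|$ is the Euclidean or spectral norm. The letters $C$ and
$c$, without subscripts, denote positive absolute constants that may change from
line to line.

\mypar{Network model}
The $N\ge2$ nodes form a connected graph of bidirectional, unreliable links. We
fix a rooted spanning tree, with depth $h$ and maximal degree $\Delta$, and use
only its links. For a breadth-first tree, $h$ is at most the diameter. Node $i$
knows its parent, its children and its depth $d_i$. We write $e\ni i$ when link
$e$ is incident to node $i$.

\mypar{Optimization model}
The following is implied by Assumption~1 of~\cite{JXM}.

\begin{assumption}\label{ass}
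The functions $f_i:\R^m\to\R$ are convex. The sets $\cX_i$ are closed and
convex, and their relative interiors have a common point. Problem~\eqref{P} has
a solution $x^\star$, with value $f^\star$.
\end{assumption}

To single out one solution, we add a small quadratic. For $0<\mu\le1$, let
\[
F_i(x)=f_i(x)+\tfrac{\mu}{2}\|x\|^2\ \mbox{ for }x\in\cX_i,\qquad
F_i(x)=+\infty\ \mbox{ otherwise},
\]
and let $x^\mu$ be the minimizer of $\sum_iF_i$. This point is feasible
for~\eqref{P}. Comparing it with $x^\star$ gives
\begin{equation}\label{tik}
\|x^\mu\|\le\|x^\star\|,\qquad f(x^\mu)\le f^\star+\tfrac{N\mu}{2}\|x^\star\|^2 .
\end{equation}
The parameter $\mu$ will enter the number of rounds only through $\log(1/\mu)$.

\begin{lemma}[Bounded multipliers]\label{lem:R}
Under Assumption~\ref{ass}, there is $R\ge\max\{1,\|x^\star\|\}$ with the
following property. For every $\mu\in(0,1]$ there are
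$g_i\in\partial F_i(x^\mu)$ such that $\sum_ig_i=0$ and $\sum_i\|g_i\|\le R$.
\end{lemma}

The proof is in the Appendix. The nodes know $N$, $h$ and one such $R$. A crude
overestimate of $R$ costs only its logarithm.

\mypar{Communication model}
As in~\cite{JXM}, each arc $i\to j$ has an independent Poisson clock of rate
$\lambda$. At a tick, node $i$ transmits to node $j$. The transmission succeeds
with probability $\pi_{ij}\ge\pi>0$, independently of the clocks and of the
past. The sender does not learn the outcome. Local computation is instantaneous.
This model is used only to convert rounds into time. The iterates themselves do
not depend on the delays and losses.

\section{\textbf{AL--SG} algorithm (augmented Lagrangian self-scaling gossiping)}

Subsection~III-A gives the primal and dual updates for fixed penalties.
Subsection~III-B gives the penalty update, and Subsection~III-C the protocol.

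\subsection{Primal and dual updates}

Each link $e$ has an invertible matrix $M_e\in\R^{m\times m}$, and its penalty
matrix is $M_e^\top M_e$. Given a vector $a_e\in\R^m$ from each incident link,
node $i$ computes
\begin{align}
x&=\arg\min_{u}\ F_i(u)+\tfrac12\sum_{e\ni i}\|M_eu-a_e\|^2,\label{prox}\\
y_e&=M_e^\top(a_e-M_ex),\qquad b_e=M_ex-M_e^{-\top}y_e=2M_ex-a_e .\label{dual}
\end{align}
The vector $b_e$ becomes the input $a_e$ at the other end of the link. The
optimality condition for~\eqref{prox} is $\sum_{e\ni i}y_e\in\partial F_i(x)$.

This is an AL step. If the neighbor formed $a_e$ from its own pair $(x',y'_e)$,
then the corresponding term in~\eqref{prox} is, up to a constant,
$y_e'^\top(u-x')+\frac12\|M_e(u-x')\|^2$. Also
$-y_e=y_e'+M_e^\top M_e(x-x')$, which is the multiplier update. When the nodes
of even and odd depth take turns, we obtain Peaceman--Rachford
splitting~\cite{LM}. Following circuit theory~\cite{Fett}, we call $a_e$ and
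$b_e$ the incoming and outgoing \emph{waves}.

\subsection{Penalty update}

Let $i$ be a node other than the root, and let $p$ denote the link to its
parent. The node has a probe size $\sigma>0$ and a step $\theta>0$. It draws $z$
uniformly from the sphere of radius $\sqrt m$ in $\R^m$. It
solves~\eqref{prox} with $a_p$ replaced by $a_p+\sigma z$ and by $a_p-\sigma z$,
obtaining $x^+$ and $x^-$, with outgoing waves $b^+$ and $b^-$. It then forms
\begin{equation}\label{S}
w=\frac{b_p^+-b_p^-}{2\sigma}=\frac{M_p(x^+-x^-)}{\sigma}-z,\qquad
S=\tfrac12\big(wz^\top+zw^\top\big).
\end{equation}
The node keeps $x^+$ and its multipliers $y_e^+$. It rescales the link to its
parent, and expresses the outgoing wave in the new scale:
\begin{equation}\label{scale}
M_p'=(I-\theta S)M_p,\qquad b_p'=M_p'x^+-(M_p')^{-\top}y_p^+ .
\end{equation}
The mean of $S$ is an averaged Jacobian of the map $a_p\mapsto b_p$. This
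Jacobian is close to $+1$ along directions in which the node yields freely, and
close to $-1$ along directions in which it is rigid. The rule lowers the penalty
in the first case and raises it in the second. Since $S$ has rank at most two,
the update takes $O(m^2)$ arithmetic operations.

\mypar{Choice of parameters}
Let $\ell=1+\ln h$, and choose $Q\ge Nm$. For absolute constants $C_1$ (large)
and $c_0$ (small), fixed in Section~IV, put
\begin{equation}\label{par}
\eta=\frac{c_0}{h^2\ell\,Q},\qquad \theta_i=\eta d_i,\qquad
r_t=5\sqrt N\,R\,\Big(1-\frac{\eta}{16}\Big)^{t/2},\qquad
\sigma_t=\kappa r_t,\quad \kappa=C_1\eta h\sqrt\ell .
\end{equation}

\subsection{Distributed implementation}

Algorithm~1 lists the steps at node $i$.

\begin{algorithm}[h]
\caption{\textbf{AL--SG} at node $i$}
\begin{algorithmic}[1]
\STATE Set $M_e=I$ for all $e\ni i$, and $t=d_i\bmod 2$.
\WHILE{$t\le T$}
\STATE If $t=0$, set all $a_e=0$. Otherwise wait for a new message on every link
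$e\ni i$, and let $a_e$ be its wave.
\STATE For a message $(b',z,w)$ from a child on link $e$, form $S$
by~\eqref{S} and set $M_e\leftarrow(I-\eta(d_i+1)S)M_e$.
\STATE If $i$ is the root, compute~\eqref{prox}--\eqref{dual}, set $x_i(t)=x$,
and post $b_e$ to each child.
\STATE Otherwise compute~\eqref{S}--\eqref{scale} with $\sigma=\sigma_t$,
$\theta=\theta_i$ and a fresh $z$. Set $x_i(t)=x^+$ and $M_p\leftarrow M_p'$.
Post $b_e^+$ to each child and $(b_p',z,w)$ to the parent.
\STATE Set $t\leftarrow t+2$.
\ENDWHILE
\end{algorithmic}
\end{algorithm}

At each tick of an arc, the sender transmits the last message posted on that
arc. Successive messages on an arc carry an alternating bit, so that the
receiver can discard repetitions. A node posts a new message on a link only
after its previous one has been answered. Hence no message is overwritten before
it is received, no separate acknowledgment is needed, and each end always uses
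the current $M_e$.

\mypar{Remark}
The counter $t$ is local, and distant nodes may hold different values of it. We
call the set of all updates made with counter value $t$ \emph{round} $t$. The
\emph{active} nodes in round $t$ are those with $d_i\equiv t \pmod 2$. Before
each round, every link holds exactly one wave, directed to its active end.

\section{Convergence analysis of the \textbf{AL--SG} algorithm}

We state the results, prove three lemmas on a single update, and then sum the
resulting inequality over the tree.

\mypar{Statement of the results}
The constants $C_1$ and $c_0$ in~\eqref{par} can be chosen so that the following
two theorems hold.

\begin{theorem}[Problem-independent linear rate]\label{thm:rate}
Let Assumption~\ref{ass} hold, and let $0<\mu\le1$, $Q\ge Nm$ and $T\ge1$. With
probability at least $1-\eta Te^{-Q}$, for every round $t\le T$ and every node
$i$ active in it,
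\[
\|x_i(t)-x^\mu\|\le\frac{r_t}{\sqrt\mu}\le5R\sqrt{N/\mu}\;e^{-\eta t/32}.
\]
\end{theorem}

\begin{theorem}[Rounds and time to accuracy $\epsilon$]\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\epsilon,\delta\in(0,1)$. Set
\[
\mu=\frac{\epsilon}{NR^2},\qquad L=\ln\frac{5NR^2}{\epsilon^2},\qquad
Q=Nm+\ln\frac{34L}{\delta},\qquad T=\Big\lceil\frac{32L}{\eta}\Big\rceil+1 .
\]
Then $T$ is of the order~\eqref{headline}, and:
\begin{enumerate}
\item With probability at least $1-\delta$, the last iterate of every node $i$
lies in $\cX_i$ and is within distance $\epsilon$ of $x^\mu$. The point $x^\mu$
is feasible for~\eqref{P}, and $f(x^\mu)\le f^\star+\epsilon$.
\item With probability at least $1-\delta$, all nodes finish by time
$\frac{2}{\lambda\pi}\big(T\ln(2\Delta)+\ln(N/\delta)\big)$.
\end{enumerate}
\end{theorem}

\mypar{Remark}
Suppose that each $f_i$ is already strongly convex, with an unknown modulus
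$\mu_0>0$. The nodes may then take $\mu=0$, with $R$ bounding the solution and
multipliers of~\eqref{P}. The proof of Theorem~\ref{thm:rate} gives the same
bound for $\|x_i(t)-x^\star\|$, with $\mu_0$ in place of $\mu$. The rate $\eta$
does not depend on $\mu_0$.

The idea of the proof is as follows. An unperturbed AL step never increases the
squared error of the waves. If the step dissipates little of this error near the
current input, then the Jacobian of the step must map the outgoing error almost
exactly to the incoming error. In that case, rescaling by the Jacobian reduces
the error, although the node does not know the direction of the error.

\mypar{Notation}
Take $g_i$ from Lemma~\ref{lem:R}. For the link $e$ between a node $j$ and its
parent $i$, let $y^\mu_{je}$ be the sum of the $g_k$ over the subtree rooted at
$j$, and let $y^\mu_{ie}=-y^\mu_{je}$. Then $\sum_{e\ni i}y^\mu_{ie}=g_i$ at
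every node, and $\|y^\mu_{ie}\|\le R$. The \emph{ideal} incoming and outgoing
waves at node $i$ are
\[
M_ex^\mu+M_e^{-\top}y^\mu_{ie}\qquad\mbox{and}\qquad
M_ex^\mu-M_e^{-\top}y^\mu_{ie},
\]
always taken with the current $M_e$. The ideal outgoing wave at one end of a
link equals the ideal incoming wave at the other. So the \emph{error} of a wave,
meaning its difference from the ideal wave, is the same for both ends.

We use the sub-Gaussian and sub-exponential norms $\|\cdot\|_{\psi_2}$ and
$\|\cdot\|_{\psi_1}$, and these standard facts~\cite[Chs.~2, 3 and~5]{Ver}.
\begin{itemize}
\item[(F1)] Let $z$ be uniform on the sphere of radius $\sqrt m$. Then
$\E zz^\top=I$, and $\mathrm{Prob}(u^\top z\ge s)\le e^{-s^2/2}$ for unit $u$
and $s\ge0$. If $\phi$ is $K$-Lipschitz on the sphere, then
$\|\phi(z)-\E\phi(z)\|_{\psi_2}\le CK$.
\item[(F2)] We have $\|XY\|_{\psi_1}\le\|X\|_{\psi_2}\|Y\|_{\psi_2}$. If
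$\E X=0$ and $\|X\|_{\psi_1}\le K$, then $\E e^{\nu X}\le e^{C\nu^2K^2}$ for
$|\nu|\le c/K$.
\end{itemize}

\mypar{Auxiliary lemmas}
Fix a node $i$ and the matrices $M_e$. Stack the waves over $e\ni i$, and let
$\cR$ be the map $a\mapsto b$ defined by~\eqref{prox}--\eqref{dual}. The first
lemma is classical.

\begin{lemma}[The AL step]\label{lem:refl}
The map $\cR$ is $1$-Lipschitz, and it is the gradient of a function. If an input
has error $\hat\alpha$, and produces the minimizer $x$ and an output with error
$\beta$, then
\begin{equation}\label{slack}
\|\hat\alpha\|^2-\|\beta\|^2\ \ge\ 4\mu\|x-x^\mu\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{dual}, $a_e=M_ex+M_e^{-\top}y_e$ and $b_e=M_ex-M_e^{-\top}y_e$. For two
inputs $a$ and $\tilde a$, it follows that
\[
\|a-\tilde a\|^2-\|b-\tilde b\|^2
=4(x-\tilde x)^\top\sum_{e\ni i}(y_e-\tilde y_e)\ \ge\ 4\mu\|x-\tilde x\|^2,
\]
since $\sum_ey_e\in\partial F_i(x)$ and $F_i$ is $\mu$-strongly convex. The ideal
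input satisfies the optimality condition with $\tilde x=x^\mu$, and so produces
the ideal output. This proves the Lipschitz bound and~\eqref{slack}. The optimal
value $\psi(a)$ of~\eqref{prox} is a Moreau envelope, with
$\nabla_{a_e}\psi=a_e-M_ex$. Hence $\cR=\nabla(\frac12\|a\|^2-2\psi)$.
\end{proof}

Now let $i$ be a node other than the root. Fix its unperturbed input $a$, with
error $\alpha$. We split stacked vectors as $\alpha=(\alpha_p,\alpha_c)$, into the
link to the parent and the links to the children. The second part is empty at a
leaf. For $z\in\R^m$, let $\beta(z)$ be the error of $\cR(a_p+\sigma z,a_c)$.
With $z$ uniform on the sphere, define
\[
\bar\beta=\E\beta(z),\qquad
J=\begin{pmatrix}J_p\\ J_c\end{pmatrix}=\frac1\sigma\,\E\big[\beta(z)z^\top\big],
\qquad D=\|\alpha\|^2+m\sigma^2-\E\|\beta(z)\|^2,\qquad A=\|\alpha\|+m\sigma .
\]
The number $D$ is the mean dissipation. By~\eqref{slack}, on the sphere,
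\begin{equation}\label{ne}
\|\beta(z)\|^2\le\|\alpha\|^2+2\sigma\alpha_p^\top z+m\sigma^2 .
\end{equation}
Therefore $D\ge0$, $\|\beta(z)\|\le A$ and $\|\bar\beta\|\le A$. The map $\beta$
is $\sigma$-Lipschitz. By the divergence theorem, $\sigma J$ is the average of its
Jacobian over the ball of radius $\sqrt m$. By Lemma~\ref{lem:refl}, $\beta_p$ is
a gradient in $z$. Consequently,
\begin{equation}\label{Jfacts}
\|J\|\le1,\qquad J_p=J_p^\top .
\end{equation}
The next lemma is the main step of the analysis.

\begin{lemma}[Small dissipation forces alignment]\label{lem:align}
For every $\tau\ge0$,
\[
\|\alpha_p-J^\top\bar\beta\|\ \le\
\frac{(\tau+1)(D+m\sigma^2)}{2\sigma}+CAe^{-\tau^2/4}.
\]
\end{lemma}

\begin{proof}
Define
\[
Y(z)=\|\alpha\|^2+2\sigma\alpha_p^\top z+m\sigma^2
-2\bar\beta^\top\beta(z)+\|\bar\beta\|^2 .
\]
By~\eqref{ne}, $Y(z)\ge\|\beta(z)-\bar\beta\|^2\ge0$. Its mean is
\[
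\E Y=D+\E\|\beta(z)-\bar\beta\|^2\le D+\E\|\beta(z)-\beta(0)\|^2\le D+m\sigma^2,
\]
and its correlation with $z$ is
\[
\E[Yz]=2\sigma(\alpha_p-J^\top\bar\beta).
\]
The function $Y$ is $4\sigma A$-Lipschitz, so its standard deviation is at most
$C\sigma A$ by (F1). Let $u$ be a unit vector, and put
$Z=\max\{u^\top z-\tau,0\}$. By (F1), $\E Z\le1$ and
$\E Z^2\le\int_0^\infty2se^{-(\tau+s)^2/2}ds\le2e^{-\tau^2/2}$. Since $Y\ge0$,
\[
\E[Y\,u^\top z]\le\tau\,\E Y+\E Y\,\E Z+\E[(Y-\E Y)Z]
\le(\tau+1)\,\E Y+C\sigma Ae^{-\tau^2/4}.
\]
Take the supremum over $u$ and divide by $2\sigma$.
\end{proof}

Let $\beta_p'$ be the error of the rescaled wave $b_p'$ in~\eqref{scale}, measured
with the new matrix $M_p'$. The weighted error that the node sends out is
\[
W=\big(1+\tfrac\theta2\big)\|\beta_p'\|^2+\big(1-\tfrac\theta2\big)\|\beta_c(z)\|^2 .
\]

\begin{lemma}[One update]\label{lem:node}
There is an absolute constant $C_2\ge1$ with the following property. If
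$\tau\ge0$, $\theta m\le\frac14$ and $(\tau+1)\theta\|\alpha\|\le\sigma$, then
\begin{align}
\E W&\le\big(1-\tfrac\theta2\big)\|\alpha_p\|^2+\big(1+\tfrac\theta2\big)\|\alpha_c\|^2
+C_2\theta e^{-\tau^2/4}\|\alpha\|^2+C_2m\sigma^2,\label{mean}\\
\|W-\E W\|_{\psi_1}&\le C_2\big(\sigma\|\alpha\|+m\sigma^2\big).\label{fluct}
\end{align}
\end{lemma}

\begin{proof}
The hypotheses give $\theta A\le2\sigma$, which we use repeatedly.

\emph{Step 1: the effect of rescaling.}
Put $\xi=M_p(x^+-x^\mu)$ and $\upsilon=M_p^{-\top}(y_p^+-y_{ip}^\mu)$, and write
$\hat\alpha_p=\alpha_p+\sigma z$ and $\beta_p=\beta_p(z)$. Then
\begin{equation}\label{xiups}
\hat\alpha_p=\xi+\upsilon,\qquad\beta_p=\xi-\upsilon,\qquad
\beta_p'=(I-\theta S)\xi-(I-\theta S)^{-1}\upsilon .
\end{equation}
The vector $w=(\beta_p(z)-\beta_p(-z))/(2\sigma)$ is an odd, $1$-Lipschitz
function of $z$. Hence $\|w\|\le\sqrt m$ and $\|\theta S\|\le\theta m\le\frac14$.
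In particular, $M_p'$ is invertible. Since $S$ is symmetric, the cross term
$-2\xi^\top\upsilon$ is the same in $\|\beta_p'\|^2$ and in $\|\beta_p\|^2$. For
$|s|\le\frac14$, both $(1-s)^2-1+2s$ and $(1-s)^{-2}-1-2s$ lie in $[0,5s^2]$.
Moreover, $\xi^\top S\xi-\upsilon^\top S\upsilon=\hat\alpha_p^\top S\beta_p$. Thus
$\Gamma:=\|\beta_p'\|^2-\|\beta_p\|^2$ satisfies
\begin{equation}\label{Gam}
\big|\Gamma+2\theta\,\hat\alpha_p^\top S\beta_p\big|
\le5\theta^2\big(\|S\xi\|^2+\|S\upsilon\|^2\big)
=\tfrac52\theta^2\big(\|S\hat\alpha_p\|^2+\|S\beta_p\|^2\big).
\end{equation}

\emph{Step 2: moments.}
Let $q$ be either $z$ or $w$. For a fixed vector $v$, the function $q^\top v$ of
$z$ is odd and $\|v\|$-Lipschitz. So $\|q^\top v\|_{\psi_2}\le C\|v\|$ by (F1). We
also have the deterministic bounds
\[
|q^\top(\hat\alpha_p-\alpha_p)|\le m\sigma,\qquad
|q^\top(\beta_p-\bar\beta_p)|\le2m\sigma .
\]
It follows that $q^\top\alpha_p$, $q^\top\hat\alpha_p$, $q^\top\bar\beta_p$ and
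$q^\top\beta_p$ all have $\psi_2$ norm at most $CA$. Now
\[
2\hat\alpha_p^\top S\beta_p=(w^\top\hat\alpha_p)(z^\top\beta_p)
+(z^\top\hat\alpha_p)(w^\top\beta_p),\qquad
2\|Sv\|\le\sqrt m\,\big(|z^\top v|+|w^\top v|\big).
\]
By (F2), the $\psi_1$ norm of $\hat\alpha_p^\top S\beta_p$ is at most $CA^2$, and
that of the right side of~\eqref{Gam} is at most $C\theta^2mA^2$. Hence
\begin{equation}\label{Gampsi}
\|\Gamma\|_{\psi_1}\le C\theta A^2\le C\sigma A .
\end{equation}
Replacing $(\hat\alpha_p,\beta_p)$ by $(\alpha_p,\bar\beta_p)$ changes the mean of
$\hat\alpha_p^\top S\beta_p$ by at most $Cm\sigma A$. By~\eqref{Jfacts},
$\E S=J_p$. Both $\theta m\sigma A$ and $\theta^2mA^2$ are at most $4m\sigma^2$.
Therefore
\begin{equation}\label{Gammean}
\E\Gamma\le-2\theta\,\alpha_p^\top J_p\bar\beta_p+Cm\sigma^2 .
\end{equation}

\emph{Step 3: alignment.}
Put $B_p=\E\|\beta_p(z)\|^2$ and $B_c=\E\|\beta_c(z)\|^2$. By~\eqref{Jfacts},
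$J_p\bar\beta_p=J^\top\bar\beta-J_c^\top\bar\beta_c$ and
$\|J_c^\top\bar\beta_c\|\le\sqrt{B_c}$. Hence
\[
2\alpha_p^\top J_p\bar\beta_p
\ge2\|\alpha_p\|^2-2\|\alpha_p\|\sqrt{B_c}-2\|\alpha\|\,\|\alpha_p-J^\top\bar\beta\|
\ge\|\alpha_p\|^2-B_c-2\|\alpha\|\,\|\alpha_p-J^\top\bar\beta\| .
\]
Insert this in~\eqref{Gammean}, and apply Lemma~\ref{lem:align}. Since
$(\tau+1)\theta\|\alpha\|\le\sigma$ and
$\theta\|\alpha\|A\le\theta\|\alpha\|^2+m\sigma^2$, we get
\begin{equation}\label{Gamfinal}
\E\Gamma\le-\theta\|\alpha_p\|^2+\theta B_c+D
+C\theta e^{-\tau^2/4}\|\alpha\|^2+Cm\sigma^2 .
\end{equation}

\emph{Step 4: conclusion.}
We have
\[
W=\big[\big(1+\tfrac\theta2\big)\|\beta_p(z)\|^2
+\big(1-\tfrac\theta2\big)\|\beta_c(z)\|^2\big]+\big(1+\tfrac\theta2\big)\Gamma .
\]
The bracket is $C\sigma A$-Lipschitz on the sphere. So (F1) and~\eqref{Gampsi}
give~\eqref{fluct}. Also $\theta\,\E|\Gamma|\le C\sigma^2$ by~\eqref{Gampsi}.
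Taking the mean and using~\eqref{Gamfinal},
\[
\E W\le\big(1+\tfrac\theta2\big)(B_p+B_c)-\theta\|\alpha_p\|^2+D
+C\theta e^{-\tau^2/4}\|\alpha\|^2+Cm\sigma^2 .
\]
Finally, $B_p+B_c=\|\alpha\|^2+m\sigma^2-D$ and $D\ge0$. This gives~\eqref{mean}.
\end{proof}

\mypar{Proof of Theorem~\ref{thm:rate}}
Put $n=Nm$. Fix $\tau=2\sqrt{\ln(8C_2h)}$, so that
$C_2\theta_ie^{-\tau^2/4}\le\eta/8$ for all $i$. Choose the absolute constant
$C_1\ge1$ so that $2(\tau+1)\le C_1\sqrt\ell$ for all $h$. From~\eqref{par},
\[
\theta_im\le c_0,\qquad n\kappa\le C_1c_0,\qquad
\frac{\kappa^2}{\eta}=\frac{C_1^2c_0}{Q},\qquad\eta\le\kappa .
\]
We take $c_0\le\frac14$ so small that $n\kappa\le\frac12$ and
$C_2n\kappa^2\le\eta/128$. One more condition on $c_0$ appears below.

\emph{The potential.}
Give a wave that leaves node $i$ the weight $1+\theta_i/2$ if it goes to the
parent, and $1-\theta_i/2$ if it goes to a child. All weights lie in
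$[\frac78,\frac98]$. Let $V_t$ be the weighted sum of the squared errors of the
waves present before round $t$, and let $v_t=V_t/r_t^2$. Initially each error has
norm at most $2R$. Hence $V_0\le\frac92NR^2$ and $v_0\le\frac14$. Let $t^*$ be
the first $t$ with $v_t>1$. We write $\E_t$ for expectation given the random
draws of all rounds before $t$.

\emph{Expected decrease.}
Let $t<t^*$, and let $\alpha^i$ be the incoming error at the active node $i$.
Every wave enters exactly one active node, so
\[
\tfrac89V_t\le\sum_i\|\alpha^i\|^2\le\tfrac87V_t\le\tfrac87r_t^2 .
\]
In particular, $(\tau+1)\theta_i\|\alpha^i\|\le2(\tau+1)\eta hr_t\le\sigma_t$, and
Lemma~\ref{lem:node} applies. At the root, $\theta_i=0$ and $W_i=\|\beta\|^2$ is
not random, so~\eqref{mean} and~\eqref{fluct} follow from~\eqref{slack}.

The steps $\theta_i$ of adjacent nodes differ by $\eta$. Thus, in $V_t$, the wave
that reaches node $i$ from its parent has weight $1-\theta_i/2+\eta/2$, and a wave
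from a child has weight $1+\theta_i/2+\eta/2$. Each of these exceeds the
corresponding coefficient in~\eqref{mean} by $\eta/2$. Since $V_{t+1}=\sum_iW_i$,
\begin{equation}\label{drift}
\E_tV_{t+1}\le V_t-\Big(\frac\eta2-\frac\eta8\Big)\sum_i\|\alpha^i\|^2+C_2n\sigma_t^2
\le\Big(1-\frac\eta3\Big)V_t+\frac{\eta}{128}\,r_t^2 .
\end{equation}
Dividing by $r_{t+1}^2=(1-\eta/16)r_t^2$ gives
\begin{equation}\label{drift2}
\E_tv_{t+1}-\tfrac14\le\big(1-\tfrac\eta8\big)\big(v_t-\tfrac14\big).
\end{equation}
This would still follow if $\eta/128$ in~\eqref{drift} were replaced by $\eta/64$.

\emph{Fluctuations.}
Let $X_t=v_{t+1}-\E_tv_{t+1}$ for $t<t^*$, and $X_t=0$ otherwise. Given the past,
the $W_i$ are independent. By~\eqref{fluct}, the squared $\psi_1$ norms of the
$W_i-\E_tW_i$ sum to at most $C(\sigma_t^2r_t^2+n^2\sigma_t^4)\le C\kappa^2r_t^4$.
By (F2),
\[
\E_te^{\nu X_t}\le e^{C\nu^2\kappa^2}\qquad\mbox{for }0\le\nu\le c/\kappa .
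\]
On the event $t^*=t$, iterating~\eqref{drift2} gives
$\sum_{j<t}(1-\eta/8)^{t-1-j}X_j>\frac34$. The squares of these coefficients sum
to at most $8/\eta$. By Markov's inequality,
\[
\mathrm{Prob}(t^*=t)\le\exp\big(-\tfrac34\nu+C\nu^2\kappa^2/\eta\big).
\]
Take $\nu$ to be a small absolute multiple of $\eta/\kappa^2$. This is allowed
because $\eta\le\kappa$. We obtain
\[
\mathrm{Prob}(t^*=t)\le\exp\big(-cQ/(C_1^2c_0)\big).
\]
Since $\ell\le h\le Q$, we have $\eta\ge c_0/Q^4$. For a small enough absolute
$c_0$, the last bound is therefore at most $\eta e^{-Q}$ for all $Q\ge1$. Hence
$\mathrm{Prob}(t^*\le T)\le\eta Te^{-Q}$.

\emph{From waves to iterates.}
Suppose that $t^*>T$, and let $t\le T$. The input that produces $x_i(t)$ has error
of norm at most $\|\alpha^i\|+\sigma_t\sqrt m\le2r_t$. Inequality~\eqref{slack}
holds whatever the matrices $M_e$ are, and it gives
$\mu\|x_i(t)-x^\mu\|^2\le r_t^2$.\hfill$\square$

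\mypar{Proof of Theorem~\ref{thm:main}}
We have $\eta T\le34L$, so $\eta Te^{-Q}\le\delta$. Each node is active in round
$T-1$ or in round $T$. By Theorem~\ref{thm:rate}, its last iterate is within
$5NR^2\epsilon^{-1/2}e^{-L}\le\epsilon$ of $x^\mu$. The iterate lies in $\cX_i$
because it solves~\eqref{prox}. By~\eqref{tik}, $f(x^\mu)\le f^\star+\epsilon/2$.
This proves part~1. Part~2 is proved in the Appendix.\hfill$\square$

\section{Variants of \textbf{AL--SG}: local variables and inexact subproblems}

Both variants reuse the analysis of Section~IV, so we describe only what changes.

\subsection{Problems with local variables}

Let each link $e$ of the tree carry its own variable $u_e\in\R^{m_e}$, with
$m_e\ge1$, and put $n=\sum_em_e$. Node $i$ holds a closed proper convex function
$F_i$ of the variables $u_{(i)}=(u_e)_{e\ni i}$. The problem is to minimize
$\sum_iF_i(u_{(i)})$. In~\eqref{prox}--\eqref{scale}, each matrix $M_e$ now acts
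on the variable of its own link, and the probe $z$ has dimension $m_p$.

\begin{theorem}\label{thm:tree}
Let each $F_i$ be $\mu$-strongly convex. Suppose that there are $u^\star$ and
$(y^\star_{ie})_{e\ni i}\in\partial F_i(u^\star_{(i)})$ such that, on each link
$e=\{i,j\}$, we have $y^\star_{ie}=-y^\star_{je}$ and
$\|u_e^\star\|,\|y^\star_{ie}\|\le R$. Let $Q\ge n$. With probability at least
$1-\eta Te^{-Q}$, in every round $t\le T$, the iterate of each active node $i$ is
within $5R\sqrt{N/\mu}\,e^{-\eta t/32}$ of $u^\star_{(i)}$.
\end{theorem}

\begin{proof}
The optimality condition becomes $(y_e)_{e\ni i}\in\partial F_i(u_{(i)})$. In
Lemma~\ref{lem:refl}, the difference of squared norms becomes
$4\sum_e(u_e-\tilde u_e)^\top(y_e-\tilde y_e)$, so that lemma still holds.
Lemmas~\ref{lem:align} and~\ref{lem:node} use only Lemma~\ref{lem:refl}
and~\eqref{xiups}, with $m=m_p$. The proof of Theorem~\ref{thm:rate} uses the
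dimensions only through $\sum_em_e\le n\le Q$ and $h\le Q$.
\end{proof}

A star ($h=1$) gives the usual two-block splitting problem, which is to minimize
$G(u_1,\dots,u_k)+\sum_jF_j(u_j)$ over $\R^n$. So Peaceman--Rachford splitting
with block-diagonal self-scaling halves its error bound every $O(n)$ iterations,
however small $\mu$ is. With scalar blocks the scaling is diagonal. This case
covers regularized linear programs, for which the step of the root is a weighted
projection onto the equality constraints.

\subsection{Inexact subproblems}

The local problems need not be solved exactly. We return to problem~\eqref{P}.

\begin{theorem}\label{thm:inexact}
There is an absolute constant $c_3>0$ with the following property. Suppose that,
in each round $t$, every subproblem~\eqref{prox} is solved to within
$c_3\eta^2r_t^2/(Nm)$ of its optimal value. Then Theorem~\ref{thm:rate} holds with
its error bound doubled.
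\end{theorem}

The proof is in the Appendix. In the setting of Theorem~\ref{thm:main}, this
tolerance is polynomial in $\epsilon$, $\eta$, $1/(Nm)$ and $1/R$.

\section{Examples}

We evaluate the bound on two problems. No simulations are reported.

\subsection{Two nearly parallel lines}

Let $N=m=2$ and $f_1=f_2=0$. Let $\cX_1$ and $\cX_2$ be lines that meet at a unit
vector at a small angle $\varphi$. With any fixed scalar penalty,
Douglas--Rachford splitting contracts by the factor $\cos\varphi$ per
step~\cite{BBNPW}, and so needs order $\varphi^{-2}\log(1/\epsilon)$ steps. Here
$R=O(1/\varphi)$, and thus $L=O(\log(1/(\varphi\epsilon)))$. By
Theorem~\ref{thm:main}, \textbf{AL--SG} needs $O(L\log(L/\delta))$ rounds.

\subsection{$l_1$--regularized logistic regression}

In the classification problem of~\cite{JXM}, each $f_i$ is a logistic loss plus
an $l_1$ term. These costs are nonsmooth and not strongly convex, and they have a
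common Lipschitz constant $G$. Each $\cX_i$ lies between two balls about the
origin, of radii $\rho_1$ and $\rho_2$. If $\dist(x,\cX_i)\le s$ for all $i$, then
$\rho_1x/(\rho_1+s)$ lies in every $\cX_i$. So the proof of Lemma~\ref{lem:R}
applies with $\gamma=(\rho_2+1)/\rho_1$, and $R$ is polynomial in $N$, $G$,
$\rho_2$ and $1/\rho_1$. The bound~\eqref{headline} is therefore unaffected by
collinearity of the features, or by how the samples are spread over the nodes.

\section{Conclusion}

We have shown that an augmented Lagrangian method can solve the general
problem~\eqref{P} at a linear rate fixed by the dimension and the network alone.
\textbf{AL--SG} adds to the usual local step one more subproblem and one rank-two
update. It runs on one-way, lossy transmissions with no common clock.

The proof departs from the usual analysis of splitting methods, which relies only
on the error that the steps dissipate. Here a lack of dissipation constrains the
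Jacobian of the step, and a change of penalty turns that constraint into a
contraction.

The result has limits. The algorithm uses only a spanning tree, and a node waits
for its tree neighbors. We count subproblems, and not the work of solving them
with a dense penalty matrix. We prove no lower bound, and the factor $Nh^2$ may
be improvable. Whether a comparable rate is possible with no waiting at all
remains open.

\section*{Appendix}

\mypar{Proof of Lemma~\ref{lem:R}}
Let $\cX=\cap_i\cX_i$, and let $B$ be the closed ball of radius $\|x^\star\|+1$
about the origin. Finitely many closed convex sets in $\R^m$ whose relative
interiors meet are boundedly linearly regular~\cite{BBL}. This means, in
particular, that there is $\gamma$ with
$\dist(x,\cX)\le\gamma\sum_i\dist(x,\cX_i)$ for all $x\in B$. Let $K$ be a
Lipschitz constant on $B$ of all the functions $\phi_i=f_i+\frac\mu2\|\cdot\|^2$
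with $0<\mu\le1$.

If $\|x-x^\mu\|\le1$, then $x$ and its projection $\bar x$ onto $\cX$ both lie in
$B$. Hence
\[
\sum_i\big(\phi_i(x)+NK\gamma\,\dist(x,\cX_i)\big)\ \ge\ \sum_i\phi_i(\bar x)
\ \ge\ \sum_i\phi_i(x^\mu).
\]
So $x^\mu$ is a local, and thus global, minimizer of the finite convex function on
the left. By the sum rule, its summands have subgradients $g_i$ at $x^\mu$ with
$\sum_ig_i=0$. A subgradient of $\dist(\cdot,\cX_i)$ at a point of $\cX_i$ is a
normal vector of norm at most one. Therefore $g_i\in\partial F_i(x^\mu)$ and
$\|g_i\|\le K+NK\gamma$, a bound that does not depend on $\mu$.\hfill$\square$

\mypar{Proof of Theorem~\ref{thm:main}, part 2}
Call the time from the posting of a message to its first reception its delay. An
update happens when its last input arrives. So the finishing time is the largest
total delay along a chain of $T$ messages, one from each of the rounds
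$0,\dots,T-1$, in which each message is sent by the receiver of the previous one.
There are at most $N\Delta^T$ such chains.

The successful transmissions on an arc form a Poisson process of rate at least
$\lambda\pi$. Along a fixed chain, each message is posted after the previous one
has been received. By the strong Markov property, given the past, each delay is
exponential with rate at least $\lambda\pi$. The total delay $H$ of the chain thus
satisfies $\E e^{\lambda\pi H/2}\le2^T$. The probability that some chain has total
delay above $s$ is at most $N(2\Delta)^Te^{-\lambda\pi s/2}$. This equals $\delta$
at the stated time.\hfill$\square$

\mypar{Proof of Theorem~\ref{thm:inexact}}
Let $t<t^*$, and write the tolerance as $\zeta^2/2$. Compare the inexact round with
an exact round that starts from the same state and uses the same probes. Tildes
mark inexact quantities. By strong convexity of~\eqref{prox}, each computed
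solution satisfies
\[
\sum_{e\ni i}\|M_e(\tilde x-x)\|^2+\mu\|\tilde x-x\|^2\le\zeta^2 .
\]
So $\beta_c$ changes by at most $2\zeta$, and $\xi$ and $\upsilon$
in~\eqref{xiups} change by at most $\zeta$. By~\eqref{S},
$\|\tilde S-S\|\le2\zeta\sqrt m/\sigma_t$. This is at most $1$ for small $c_3$,
because $\eta\le\kappa$. Hence $\|\theta\tilde S\|\le\frac12$. Since
$\|\xi\|,\|\upsilon\|\le A$ and $\theta A\le2\sigma_t$, formula~\eqref{xiups} gives
$\|\tilde\beta_p'-\beta_p'\|\le C\zeta\sqrt m$.

Over all nodes, the vector of outgoing errors thus changes by at most
$C\zeta\sqrt{Nm}\le C\sqrt{c_3}\,\eta r_t$. In the exact round this vector has norm
at most $Cr_t$, by~\eqref{ne} and~\eqref{xiups}. For small $c_3$, it follows that
$\tilde V_{t+1}\le V_{t+1}+\eta r_t^2/128$. This is within the margin noted
after~\eqref{drift2}. The rest of that proof applies, with $X_t$ defined from the
exact round. Finally, $\|\tilde x-x\|\le\zeta/\sqrt\mu\le r_t/\sqrt\mu$, which
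doubles the error bound.\hfill$\square$

\end{document}
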